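# The torsion primes of classifying spaces of gauge groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the primes at which the classifying space of a gauge group has torsion in its integral homology, for every principal bundle with compact connected structure group over every connected finite complex. Over a wedge of 2-spheres we express the whole integral homology in terms of classifying spaces of Levi subgroups. If the structure group is non-abelian and the top mod $p$ homology of the base lies in degree $n\ge3$, we show that the number of $p$-torsion summands through degree $N$ is $\exp\Theta((\log N)^{n-1})$.

## 1. Introduction

Throughout, $G$ is a compact connected Lie group, $X$ is a connected finite CW complex, $P\to X$ is a principal $G$-bundle with gauge group $\mathcal G(P)$, and $p$ is a prime. A space *has $p$-torsion* if its integral homology does.

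The space $B\mathcal G(P)$ is the component of $\mathrm{Map}(X,BG)$ that classifies $P$ [Go, AB]. If $G$ is a torus, it is the product of $BG$ and a torus, and has no torsion. **We assume from now on that $G$ is non-abelian.**

### Previous results

When $X$ is a point, the torsion primes were determined by Borel [Bor]. Atiyah and Bott [AB] showed that there is no torsion for $U(m)$-bundles over closed orientable surfaces. For nontrivial bundles over $S^2$ whose structure group has torsion, the known results are these.

* Tsukuda [Ts] proved that there is no torsion for $SO(3)$.
* Minowa [Min] proved that there is no torsion for $SO(m)$ exactly when $m\le4$.
* Kameko [Kam] proved that there is no torsion for the $PU(m)$-bundle of class $k$ exactly when $\gcd(k,m)=1$.

In higher dimensions, Kishimoto and Theriault [KT] computed the mod $p$ homology for $X=S^4$, $G$ simple and $p$ large, and in some cases for $SU(2)$ at $p=3$. Partial or low-degree calculations over 3- and 4-manifolds are in [Ma, Ch, Kaj, The, Ph].

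We solve the torsion problem for all $X$, $G$, $P$ and $p$.

### The classification

Let $\tilde G=G_1\times\dots\times G_s$ be the universal cover of $[G,G]$, with each $G_i$ simple. Let $Z_i$ be the centre of $G_i$, and let $\Gamma\subset\prod Z_i$ be the kernel of $\tilde G\to G$. The adjoint group of $G$ has fundamental group $\prod Z_i$, so $P$ determines subgroups
$$D_i=\operatorname{im}\big(H_2(X;\mathbb Z)\to H_2(BG;\mathbb Z)=\pi_1G\to Z_i\big).$$
If $G_i$ is simply laced, $Z_i$ is the weight lattice modulo the root lattice. It then has the usual perfect pairing with values in $\mathbb Q/\mathbb Z$, and $D_i^\perp$ denotes the annihilator of $D_i$.

Define a subgroup $A_i\subset Z_i$ and a set of primes $S_i$ as follows. If $D_i=0$, then $A_i=Z_i$ and $S_i$ is the set of torsion primes of $G_i$. If $D_i\ne0$, use this table.

| $G_i$ | $A_i$ | $S_i$ |
|---|---|---|
| $SU(m)$ | $D_i^\perp$ | $\emptyset$ |
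| $Sp(m)$, $m\ge2$ | $Z_i$ if $m$ is even, $0$ if $m$ is odd | $\emptyset$ |
| $Spin(2m+1)$, $m\ge3$ | $Z_i$ | $\{2\}$ if $m\ge4$, otherwise $\emptyset$ |
| $Spin(2m)$, $m\ge4$ | $D_i^\perp$ | $\{2\}$ if $m\ge5$ and $D_i=\ker(Spin(2m)\to SO(2m))$, otherwise $\emptyset$ |
| $E_6$ | $0$ | $\{2\}$ |
| $E_7$ | $0$ | $\{2,3\}$ |

Put
$$S(P)=S_1\cup\dots\cup S_s\cup\Big\{\text{primes dividing the order of }\Gamma\cap\prod A_i\Big\}.$$

**Theorem A.** *The space $B\mathcal G(P)$ has no $p$-torsion if and only if both of the following hold.*

1. *$H_*(X;\mathbb Z_{(p)})$ is torsion-free and vanishes above degree $2$.*
2. *Either $G$ has no $p$-torsion, or $b_1(X)=0$ and $p\notin S(P)$.*

Reading this off for manifolds gives the following.

**Corollary.** *Let $X$ be a closed connected manifold.*

* *If $X$ is orientable of dimension at least $3$, then $B\mathcal G(P)$ has $p$-torsion for every prime $p$.*
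* *If $X$ is a surface other than $S^2$, the torsion primes are those of $G$, together with $2$ if $X$ is non-orientable.*
* *If $X=S^2$, the set of torsion primes is $S(P)$. For $G$ simple and $P$ nontrivial, there is no torsion exactly when the class of $P$ generates $\pi_1G$ and $G$ is one of the following: $SU(m)/\mu_r$ with $\gcd(r,m/r)=1$; $PSp(2k+1)$; $PSO(4k+2)$; a half-spin quotient of $Spin(8k+4)$. Here $k\ge1$.*

The torsion theorems of Tsukuda, Minowa and Kameko are special cases of the last item.

Theorem A rests on two further results. The first gives the integral homology over a wedge of 2-spheres.

Let $T\subset G$ be a maximal torus, with Weyl group $W$ and cocharacter lattice $X_*(T)$. For $\lambda=(\lambda_1,\dots,\lambda_b)\in X_*(T)^b$, let $L_\lambda$ be the common centralizer of the $\lambda_j$ in $G$. For a root $\alpha$, write $\alpha\succ0$ if the integers $\langle\alpha,\lambda_j\rangle$ are not all zero and the first nonzero one is positive. Put
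$$e(\lambda)=\sum_{\alpha\succ0}\Big(\sum_j|\langle\alpha,\lambda_j\rangle|-1-\#\{j:\langle\alpha,\lambda_j\rangle<0\}\Big).$$

**Theorem B.** *Let $X$ be a wedge of $b$ two-spheres, and let $P$ have classes $d_1,\dots,d_b\in\pi_1G$. Then*
$$H_*(B\mathcal G(P);\mathbb Z)\cong\bigoplus_\lambda H_{*-2e(\lambda)}(BL_\lambda;\mathbb Z),$$
*where $\lambda$ runs over the $W$-orbits of tuples in which each $\lambda_j$ represents $d_j$.*

For example, the nontrivial $SO(3)$-bundle over $S^2$ gives $\bigoplus_{k\ge0}H_{*-4k}(\mathbb CP^\infty;\mathbb Z)$.

The second result handles all higher-dimensional bases. Write $f\asymp g$ if $f/g$ lies between two positive constants for large $N$.

**Theorem C.** *Let $n$ be the largest integer with $H_n(X;\mathbb F_p)\neq0$. If $n\ge3$, then*
$$\log\sum_{i\le N}\dim H_i(B\mathcal G(P);\mathbb F_p)\asymp(\log N)^{n-1}.$$
*The logarithm of the number of cyclic $p$-primary summands of $H_{\le N}(B\mathcal G(P);\mathbb Z)$ satisfies the same estimate.*

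There is no restriction on the prime, the bundle, or the dimension of $X$ relative to $G$. The main step is to show that the corresponding growth rate for $\Omega_0^kG$ is $(\log N)^k$ for **every** $k\ge1$ (Theorem 5.5). To my knowledge, the homology of these spaces has not been computed for large $k$, even when $G=S^3$.

Several ideas are classical. The use of top-dimensional cycles in Section 3 goes back to Bott and Samelson [BS]. Comparing growth rates in fibrations goes back to Serre [Se]. The analysis of Hopf algebra differentials in Section 5 follows Browder [Br2]; see also [MS, Kan].

## 2. Preliminaries

Homology and cohomology have coefficients in $\mathbb F_p$ unless indicated. We use the following known facts.

**(F1)** [Bor, MT] Let $L$ be a compact connected Lie group. Then $BL$ has $p$-torsion if and only if $L$ does. This happens if and only if $\pi_1L$ has $p$-torsion or a simple factor of the universal cover of $[L,L]$ does. The simply connected simple groups with $p$-torsion are:

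* for $p=2$: $Spin(m)$ with $m\ge7$, and $G_2,F_4,E_6,E_7,E_8$;
* for $p=3$: $F_4,E_6,E_7,E_8$;
* for $p=5$: $E_8$.

In each of these cases the generator $x_3$ of $H^3$ satisfies $\beta\mathcal P^1x_3\ne0$, where $\mathcal P^1$ means $Sq^2$ if $p=2$.

**(F2)** [Bott] The ring $H_*(\Omega_0G;\mathbb Z)$ is commutative, finitely generated, torsion-free, and concentrated in even degrees. The space $\Omega_0G\simeq\Omega\tilde G$ is simply connected.

**(F3)** [HMR, Ch. II] The components of the free and based mapping spaces from $X$ to $BG$ are nilpotent of finite type. Their $p$-localizations are the corresponding components for the target $BG_{(p)}$. Hence a mod $p$ homology equivalence $X'\to X$ of finite complexes induces a $p$-local equivalence $B\mathcal G(P)\to B\mathcal G(P|_{X'})$.

**(F4)** [Tho] If $BG$ is rationally $\prod_iK(\mathbb Q,2m_i)$, then $B\mathcal G(P)$ is rationally
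$$\prod_i\prod_{j<2m_i}K\big(H^j(X;\mathbb Q),\,2m_i-j\big).$$
In particular, its rational Betti numbers grow at most polynomially.

**(F5)** [BK, Ch. II, §§4–5] In a fibration $F\to E\to B$ of connected nilpotent spaces, $\pi_1B$ acts nilpotently on each $H_i(F)$. The Serre spectral sequence therefore gives the coefficientwise inequality $\Pi(E)\le\Pi(F)\Pi(B)$ of mod $p$ Poincaré series.

**Lemma 2.1.** *If $n\ge2$ and $H_i(X)=0$ for $i>n$, then $X$ has a subcomplex of dimension at most $n$ whose inclusion is a mod $p$ homology equivalence.*

*Proof.* Take the $(n-1)$-skeleton together with a set of $n$-cells forming a basis of the cellular $n$-chains modulo boundaries. ∎

## 3. Proof of Theorem B

In this section homology is integral, and $H^L_*(Y)=H_*(EL\times_LY)$.

The evaluation fibration identifies $\mathrm{Map}(X,BG)$ with the Borel construction of the conjugation action of $G$ on $\mathrm{Map}_*(X,BG)$. For a wedge of 2-spheres this is $EG\times_G(\Omega G)^b$.

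The polynomial loops form a $G$-stable subspace weakly equivalent to $\Omega G$. This subspace is the affine Grassmannian $\mathrm{Gr}=G_{\mathbb C}((z))/G_{\mathbb C}[[z]]$; see [PS, Ch. 8] and [Mit]. Writing $\mathrm{Gr}_d$ for the component indexed by $d\in\pi_1G$, we have
$$H_*(B\mathcal G(P))=H^G_*(\mathrm{Gr}_{d_1}\times\dots\times\mathrm{Gr}_{d_b}).$$

Let $Q\supset T$ be a parabolic subgroup of $G_{\mathbb C}$. Put $L=Q\cap G$, with Weyl group $W_L$, and let $\Phi_Q$ be the set of roots of the unipotent radical of $Q$. For $\mu\in X_*(T)$, let $L(\mu)$ be the centralizer of $\mu$ in $L$, which is connected. Put
$$e_Q(\mu)=\sum_{\langle\alpha,\mu\rangle>0}(\langle\alpha,\mu\rangle-1)+\#\{\alpha\in\Phi_Q:\langle\alpha,\mu\rangle>0\}.$$

**Proposition 3.1.** *For every $L$-space $Y$,*
$$H^L_*(\mathrm{Gr}_d\times Y)\cong\bigoplus_\mu H^{L(\mu)}_{*-2e_Q(\mu)}(Y),$$
*where $\mu$ runs over the $W_L$-orbits of cocharacters representing $d$.*

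*Proof.* Let $I\subset G_{\mathbb C}[[z]]$ be the inverse image of $Q$ under evaluation at $z=0$. Then $I=L_{\mathbb C}\ltimes U$ with $U$ pro-unipotent. By the Bruhat decomposition, the $I$-orbits on $\mathrm{Gr}_d$ are the sets $Iz^\mu$, with $\mu$ as in the statement. They can be enumerated so that the union $F_i$ of the first $i$ orbits is a projective variety.

The stabilizer of $z^\mu$ in $I$ is generated by $T_{\mathbb C}[[z]]$ and those affine root subgroups $\exp(z^m\mathfrak g_\alpha)\subset I$ with $m\ge\langle\alpha,\mu\rangle$. It is the semidirect product of its intersections with $L_{\mathbb C}$ and with $U$. The first intersection is a parabolic subgroup of $L_{\mathbb C}$ meeting $L$ in $M=L(\mu)$. Consequently
$$Iz^\mu=L\times_MV,\qquad V=Uz^\mu\cong\mathbb C^e.$$
Counting the root subgroups of $U$ outside the stabilizer gives $e=e_Q(\mu)$.

Suppose this is the $i$-th orbit. Let $\bar V$ be the closure of $V$, and put $\partial V=\bar V\setminus V\subset F_{i-1}$. The action map
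$$L\times_M(\bar V,\partial V)\to(F_i,F_{i-1})$$
is an equivariant relative homeomorphism of compact triangulable pairs. It is therefore a homology isomorphism, and it induces
$$H^M_*\big((\bar V,\partial V)\times Y\big)\cong H^L_*\big((F_i,F_{i-1})\times Y\big).\tag{3.1}$$

Since $\bar V$ is an irreducible projective variety of dimension $e$, its homology vanishes above degree $2e$. The pair $(\bar V,\partial V)$ has homology only in degree $2e$, and $H_{2e}(\bar V)\to H_{2e}(\bar V,\partial V)=\mathbb Z$ is an isomorphism.

Compare the homology Serre spectral sequences of the bundles over $EM\times_MY$ with fibres $\bar V$ and $(\bar V,\partial V)$. The coefficients are untwisted because $M$ is connected. In the first spectral sequence, row $2e$ is the top row. It consists of permanent cycles and gives an edge homomorphism
$$H^M_{*-2e}(Y)\to H^M_*(\bar V\times Y).$$
In the second, row $2e$ is the only row. By naturality, the composite
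$$H^M_{*-2e}(Y)\to H^M_*(\bar V\times Y)\to H^M_*\big((\bar V,\partial V)\times Y\big)$$
is an isomorphism.

Together with (3.1), this shows that $H^L_*(F_i\times Y)\to H^L_*((F_i,F_{i-1})\times Y)$ is split surjective. Thus
$$H^L_*(F_i\times Y)\cong H^L_*(F_{i-1}\times Y)\oplus H^M_{*-2e}(Y).$$
Passing to the colimit proves the proposition. ∎

*Proof of Theorem B.* Apply the proposition to one factor at a time, starting with $Q=G_{\mathbb C}$. After $\lambda_1,\dots,\lambda_{j-1}$ have been chosen, use the parabolic for which $\Phi_Q$ consists of the roots $\alpha$ such that $(\langle\alpha,\lambda_1\rangle,\dots,\langle\alpha,\lambda_{j-1}\rangle)$ is lexicographically positive. Then $L$ is the common centralizer of these cocharacters, and $W_L$ is their common stabilizer in $W$. So the final summands are indexed by the $W$-orbits of tuples.

It remains to add the shifts. Fix $\alpha\succ0$ and put $m_j=\langle\alpha,\lambda_j\rangle$. At step $j$, the pair $\pm\alpha$ contributes $|m_j|-1$ if $m_j$ is negative or is the first nonzero entry. Otherwise it contributes $|m_j|$. The total is $e(\lambda)$. ∎

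## 4. The torsion primes over a wedge of 2-spheres

**Proposition 4.1.** *If $X$ is a wedge of 2-spheres, the set of torsion primes of $B\mathcal G(P)$ is $S(P)$.*

*Proof.* By Theorem B and (F1), we must find the union of the sets of torsion primes of the groups $L_\lambda$.

Project $\lambda$ to a tuple of coweights of $G_i$. Let $L_i\subset G_i$ be the centralizer of that tuple, and put $L_i'=[L_i,L_i]$. Each $\lambda_j$ ranges over a coset of the coroot lattice. So the projected tuples range, independently for different $i$, over all tuples with prescribed classes in $Z_i$. These classes generate $D_i$.

The groups $L_i'$ are simply connected, and $\prod L_i'$ is the universal cover of $[L_\lambda,L_\lambda]$. Therefore
$$\operatorname{Tors}\pi_1L_\lambda=\pi_1[L_\lambda,L_\lambda]=\Gamma\cap\prod_i(Z_i\cap L_i').$$
By (F1), it suffices to prove two statements for each $i$:

* the groups $Z_i\cap L_i'$ have a largest member, and it is $A_i$;
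* the torsion primes of the groups $L_i'$ together form $S_i$.

Drop the index $i$. Use Bourbaki's numbering, with fundamental weights $\omega_j$ and fundamental coweights $\omega_j^\vee$. For a set $J$ of nodes, let $M_J$ be the commutator subgroup of the standard Levi subgroup obtained by deleting $J$. Then
$$Z\cap M_J=\{z\in Z:\omega_j(z)=1\text{ for all }j\in J\}.\tag{4.1}$$
Call $J$ *admissible* if the classes of the $\omega_j^\vee$, $j\in J$, generate a subgroup of $Z$ containing $D$.

Every $L'$ is conjugate to some $M_J$ with $J$ admissible. Conversely, if $J$ is admissible, we can choose the tuple in the integer span of the $\omega_j^\vee$, $j\in J$, and then $L'\supset M_J$. Both $Z\cap L'$ and the set of torsion primes of $L'$ increase with $L$; for the torsion primes this follows from the list in (F1). We may therefore work with the groups $M_J$ for admissible $J$.

If $D=0$, then $J=\emptyset$ is admissible and both statements follow. Suppose $D\ne0$, so that admissible sets are nonempty.

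*The group $A$ in the simply laced cases.* By (4.1), $Z\cap M_J$ is the annihilator of the classes of the $\omega_j^\vee$, $j\in J$. So it lies in $D^\perp$. Equality holds when $J$ consists of the minuscule nodes representing the nonzero elements of $D$.

*The set $S$ in the simply laced cases.*

* In type $A$, no $M_J$ has torsion.
* For $Spin(2m)$, the group $M_J$ has torsion exactly when $J\subset\{1,\dots,m-4\}$, and the only torsion prime is $2$. For these nodes, $\omega_j^\vee$ has class $jv$, where $v$ generates $\ker(Spin(2m)\to SO(2m))$. So an admissible such $J$ exists exactly when $m\ge5$ and $D=\langle v\rangle$.
* For $E_6$, the set $\{1\}$ is admissible and gives $Spin(10)$. No proper subdiagram gives odd torsion.
* For $E_7$, the set $\{7\}$ is admissible and gives $E_6$. No subdiagram gives a prime other than $2$ or $3$.

*The group $Spin(2m+1)$.* The set $J=\{1\}$ is admissible, and $M_J=Spin(2m-1)$ contains $Z$. It has 2-torsion if $m\ge4$. If $m=3$, no proper subdiagram gives torsion.

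*The group $Sp(m)$.* Only $\omega_m^\vee$ has nonzero class, so $J$ is admissible exactly when $m\in J$. Since $\omega_m(-1)=(-1)^m$, formula (4.1) gives the stated $A$. No $M_J$ has torsion. ∎

## 5. Growth of the homology of iterated loop spaces

Put $\ell=\log N$. For a graded vector space $A$ of finite type, define
$$\gamma_A(N)=\log\dim A_{\le N}.$$
For a space $Z$, put $\gamma_Z=\gamma_{H_*(Z)}$, and write $\tilde Z$ for its universal cover.

We first record two estimates for connected nilpotent spaces of finite type. A finitely generated nilpotent group $\Lambda$ has $\gamma_{B\Lambda}=O(\ell)$, by (F5) and a central series with cyclic quotients. Hence every connected cover $Z'$ of $Z$, including $Z$ itself, satisfies
$$\gamma_{Z'}\le\gamma_{\tilde Z}+O(\ell).\tag{5.1}$$
If $F$ is a component of the homotopy fibre of $E\to B$, then the fibre of $\tilde E\to\tilde B$ is a connected cover of $F$. So
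$$\gamma_{\tilde E}\le\gamma_{\tilde F}+\gamma_{\tilde B}+O(\ell).\tag{5.2}$$

### An inductive condition

Let $A$ be a connected commutative Hopf algebra of finite type over $\mathbb F_p$. By Borel's structure theorem [MM, §7], as an algebra
$$A\cong\bigotimes_i\mathbb F_p[x_i]/(x_i^{h_i}).$$
Here $h_i=2$ if $p$ and $|x_i|$ are both odd. Otherwise $h_i$ is a positive power of $p$ or is $\infty$.

Let $q_A(N)$ be the number of $x_i$ of degree at most $N$. Let $\xi^uA$ be the Hopf subalgebra of $p^u$-th powers. For $u\ge1$, its generators are the nonzero elements $x_i^{p^u}$.

**Lemma 5.1.** *If $k\ge0$ and $\gamma_A=O(\ell^k)$, then $q_A=O(\ell^k)$.*

*Proof.* Put $q=q_A(N)$ and suppose $q\ge1$. Counting squarefree monomials gives
$$q\log2\le\gamma_A(qN)\le C(\log q+\ell)^k.$$
For large $N$ this forces $q\le N$, and then $q\log2\le C(2\ell)^k$. ∎

**Definition.** Let $k\ge1$. A connected loop space $Z$ of finite type has *level $k$* if $A=H^*(Z)$ satisfies the following conditions.

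* **(L1)** $\gamma_A\asymp\ell^k$.
* **(L2)** The number of $x_i$ with $|x_i|\le N$ and $2p\nmid|x_i|$ is $O(\ell^{k-1})$.
* **(L3)** $\gamma_{\xi^uA}=O(\ell^{k-1})$ for some $u\ge1$.

Condition (L3) will supply many polynomial generators in the Eilenberg–Moore spectral sequence. Condition (L2) will ensure that few of them are truncated by differentials. The essential point is that both conditions are reproduced after looping.

**Lemma 5.2.** *The space $\Omega_0G$ has level $1$. Moreover, $\xi^uH^*(\Omega_0G)=\mathbb F_p$ for some $u$.*

*Proof.* By (F2), $H=H_*(\Omega_0G)$ has polynomial growth. It is nonzero in every even degree, because the rational homology contains a polynomial algebra on a class of degree $2$. This gives (L1).

A decomposable primitive of $H$ is a $p$-th power [MM, §4], so its degree is divisible by $2p$. In all other degrees the primitives inject into the indecomposables, which are finite-dimensional. Dualizing gives (L2).

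The dual of $\xi^uH^*(\Omega_0G)$ is a quotient algebra of $H$ concentrated in degrees divisible by $p^u$. It is trivial once $p^u$ exceeds the degrees of a finite set of generators of $H$. ∎

The first assertion of the next lemma is contained in a theorem of Browder [Br1].

**Lemma 5.3.** *Let $Z$ be a connected loop space of finite type. Then $H^*(\tilde Z)$ is a finitely generated $H^*(Z)$-module, and $\gamma_{\tilde Z}=\gamma_Z+O(\ell)$. If $Z$ has level $k\ge2$, so does $\tilde Z$.*

*Proof.* For finite generation it suffices to treat a connected cyclic cover $Z''\to Z'$ of loop spaces. A generating deck transformation is homotopic to the identity. Its mapping torus $M$ therefore satisfies $M\simeq Z''\times S^1$, so $H^*(M)\to H^*(Z'')$ is onto.

If the cover is infinite, then $M\simeq Z'$. If it is finite, then $M$ is a principal circle bundle over $Z'$. Its Euler class is the integral Bockstein of a one-dimensional class, so its mod $p$ reduction $y$ is primitive. The algebra $H^*(Z')$ is free over the Hopf subalgebra generated by $y$ [MM, §4], so the annihilator of $y$ is a principal ideal. By the Gysin sequence, $H^*(M)$ is generated over $H^*(Z')$ by at most two elements.

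Finite generation gives $\gamma_{\tilde Z}\le\gamma_Z+O(1)$, and (5.1) gives the reverse estimate up to $O(\ell)$. This preserves (L1) when $k\ge2$. Finite generation also shows that $H^*(Z)\to H^*(\tilde Z)$ is onto on indecomposables in all large degrees, which preserves (L2). Finally, $\xi^uH^*(\tilde Z)$ is finitely generated over $\xi^uH^*(Z)$, which preserves (L3). ∎

### The inductive step

**Proposition 5.4.** *Let $Z$ be a simply connected loop space of level $k$. Let $f:Y\to Z$ be a loop map that is zero on reduced homology. Suppose that $Y$ is connected of finite type, that $H_*(Y)$ is commutative and concentrated in even degrees, and that $\gamma_Y=O(\ell^k)$. Then the homotopy fibre $F$ of $f$ has level $k+1$.*

*In particular, taking $Y$ to be a point, $\Omega Z$ has level $k+1$.*

*Proof.* Put $A=H^*(Z)$ and $C=H_*(Y)$.

**Step 1: the spectral sequence.** The homology Eilenberg–Moore spectral sequence of $f$ converges strongly to $H_*(F)$. Since $f$ is a loop map, it is a spectral sequence of Hopf algebras [MS]. The differential $d^r$ raises filtration by $r$ and lowers total degree by $1$. Since $f_*$ is trivial,
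$$E^2=C\otimes\operatorname{Ext}_A(\mathbb F_p,\mathbb F_p),$$
with $C$ in filtration $0$.

The Ext algebra is the tensor product of the following standard factors, one for each $x_i$. All degrees below are total degrees.

* If $p$ and $|x_i|$ are odd, the factor is $\mathbb F_p[b_i]$, with $b_i$ of filtration $1$ and degree $|x_i|-1$.
* If $h_i=\infty$, it is the exterior algebra on a class $a_i$ of filtration $1$ and degree $|x_i|-1$.
* Otherwise it is free over $\mathbb F_p[b_i]$ on $1$ and $a_i$. Here $a_i$ is as before, and $b_i$ has filtration $2$ and degree $h_i|x_i|-2$. We have $a_i^2=0$, except that $a_i^2=b_i$ when $p=h_i=2$.

All the $a_i$ and $b_i$ are primitive, and all the $b_i$ have even degree. By Lemma 5.1, there are $O(\ell^k)$ of these classes in degrees at most $N$.

We claim that at least $c\ell^k$ of the $b_i$ have degree at most $N$, for some $c>0$ and all large $N$. The monomial basis of $A$ gives
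$$\gamma_A(N)\le q_A(N)\,u\log p+\gamma_{\xi^uA}(N).$$
Thus (L1) and (L3) imply $q_A\asymp\ell^k$. By Lemma 5.1 applied to $\xi^uA$, only $O(\ell^{k-1})$ generators of degree at most $N/p^u$ have $h_i>p^u$. Every other generator in that range gives a $b_i$ of degree at most $N$. This proves the claim.

**Step 2: the differentials.** We allow linear changes of basis among the $a$'s of a given degree, and among the $b$'s of a given bidegree. We prove the following description by induction on $r$.

> As a Hopf algebra, $E^r=C\otimes R'_r$, where $R'_r$ is generated by the $b$'s and a subset of the $a$'s. The $b$'s generate a subalgebra $R_r=\bigotimes_b\mathbb F_p[b]/(b^{t(b)})$, and $R'_r$ is free over $R_r$ on the squarefree monomials in the remaining $a$'s. Each $t(b)$ is $\infty$ or a positive power of $p$. The $b$'s with $t(b)<\infty$ correspond bijectively to the omitted $a$'s, through earlier differentials $d(a)=b^{t(b)}$.

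This holds for $r=2$. Assume it for $r$. Since $R'_r$ is commutative and generated by primitives, its primitives are spanned by the remaining $a$'s and the powers $b^{p^j}$ [MM, §6]. In particular, every primitive of odd degree in $E^r$ has filtration $1$.

The Hopf subalgebra $C\otimes R_r$ is concentrated in even degrees. Suppose $d^r$ is nonzero on it, and choose an element $y$ of least degree in it with $d^ry\ne0$. Then $d^ry$ is primitive, of odd degree, and of filtration at least $2$. This is impossible, so $d^r$ vanishes on $C\otimes R_r$.

Each $d^ra$ is primitive of filtration $r+1\ge3$. So it is a linear combination of powers $b^{p^j}$ with $j\ge1$. The number $r+1$ determines both $j$ and the filtration of $b$: for odd $p$ it has at most one of the forms $p^j$ and $2p^j$, and for $p=2$ all the $b$'s have filtration $2$. A $b$ that was truncated earlier was truncated in filtration at most $r$, so it does not contribute.

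Taking $p^j$-th powers is linear over $\mathbb F_p$. We may therefore change bases so that $d^r$ sends certain $a$'s to the $p^j$-th powers of distinct untruncated $b$'s, and sends the other $a$'s to zero. The squarefree monomials remain a basis after this change, since the square of any linear combination of $a$'s lies in the span of the $b$'s.

These powers of $b$'s form a regular sequence in $C\otimes R_r$. As a complex, $E^r$ is a direct sum of shifted copies of the Koszul complex on that sequence. Its homology has the asserted form, which completes the induction.

In any bounded range of total degrees the spectral sequence stabilizes after finitely many pages. So the description also holds for $E^\infty$.

**Step 3: condition (L1).** A monomial of degree at most $N$ in the $a$'s and $b$'s involves only $O(\ell^k)$ variables, each with exponent at most $N$. Hence
$$\gamma_F(N)\le\gamma_Y(N)+O(\ell^k)\log(N+1)=O(\ell^{k+1}).$$

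For the lower bound, consider a differential $d(a)=b^{p^j}$. Since $|b|$ is even and $j\ge1$,
$$|a|+1=p^j|b|+2\equiv2\pmod{2p}.$$
Thus $a$ comes from generators of $A$ whose degree is not divisible by $2p$. By (L2), only $O(\ell^{k-1})$ truncations occur in degrees at most $N^2$.

By Step 1, for large $N$ there remain at least $\frac c2\ell^k$ classes $b$ with $|b|\le N$ and $t(b)>N$. The monomials in these classes with all exponents less than $N$ are linearly independent in $E^\infty$. Their degrees are $O(\ell^kN^2)$, hence at most $N^3$ for large $N$. Therefore
$$\gamma_F(N^3)\ge\tfrac c2\,\ell^{k+1}.$$
Since $\gamma_F$ is nondecreasing, this proves (L1) at level $k+1$.

**Step 4: condition (L2).** The indecomposables of $H^*(F)$ are dual to the primitives of $H_*(F)$. The leading term of a primitive is primitive in $E^\infty$.

In degrees not divisible by $2p$, the primitives of $E^\infty$ are spanned by primitives of $C$, by $a$'s, and by $b$'s. There are $O(\ell^k)$ of these in degrees at most $N$; for $C$, apply Lemma 5.1 to $H^*(Y)$. This proves (L2) at level $k+1$.

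**Step 5: condition (L3).** Let $H''$ be the dual of $\xi^2H^*(F)$. It is a quotient algebra of $H_*(F)$ concentrated in degrees divisible by $p^2$.

Lift a homogeneous basis of $C$, the surviving $a$'s, and the $b$'s to $H_*(F)$. Then $H_*(F)$ is spanned by products of a lifted basis element of $C$ with an ordered monomial in the other lifts. Every lift whose degree is not divisible by $p^2$ maps to zero in $H''$.

If $2p$ divides $|x_i|$, then $|a_i|\equiv-1\pmod p$, and $|b_i|\equiv-2\pmod{p^2}$ when $b_i$ exists. Neither degree is divisible by $p^2$. By (L2) for $Z$, only $O(\ell^{k-1})$ of the lifted $a$'s and $b$'s of degree at most $N$ can be nonzero in $H''$. Hence
$$\gamma_{H''}(N)\le\gamma_Y(N)+O(\ell^{k-1})\log(N+1)=O(\ell^k).$$
This proves (L3) at level $k+1$, with $u=2$. ∎

For $n\ge3$ and $m\ge1$, let $M^n(m)=S^{n-1}\cup_me^n$. Let $F_n(m)$ be the component of the constant map in $\mathrm{Map}_*(M^n(m),BG)$.

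**Theorem 5.5.** *For every prime $p$:*

1. *For every $k\ge1$, both $\Omega_0^kG$ and its universal cover have $\gamma\asymp\ell^k$.*
2. *For every $n\ge3$ and $m\geq1$, we have $\gamma_{F_n(m)}=O(\ell^{n-1})$. If $p\mid m$, then $\gamma_{F_n(m)}\asymp\ell^{n-1}$.*

*Proof.* Part 1 follows by induction from Lemmas 5.2 and 5.3 and Proposition 5.4, because $\Omega_0Z\simeq\Omega\tilde Z$.

The upper bound in part 2 follows from part 1, (5.1) and (5.2), by restricting maps to $S^{n-1}$.

For the lower bound, choose $u$ as in Lemma 5.2, and first suppose $p^u\mid m$. The space $F_3(m)$ is the fibre of the $m$-th power map of $\Omega\tilde G$. This is the loop of the $m$-th power map of $\tilde G$.

On an evenly graded bicommutative Hopf algebra over $\mathbb F_p$, multiplication by $p$ is the composite of Frobenius and Verschiebung, and these commute. The $u$-th iterate of Frobenius is trivial on $H^*(\Omega\tilde G)$. So the $m$-th power map is zero on reduced homology.

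Proposition 5.4 now shows that $F_3(m)$ has level $2$. Since $F_{n+1}(m)\simeq\Omega_0F_n(m)$, induction shows that $F_n(m)$ has level $n-1$.

Now assume only that $p\mid m$. There are cofibrations
$$M^n(m)\to M^n(mm')\to M^n(m').$$
All the spaces $F_n(m)$ are loop spaces, so (5.2) and Lemma 5.3 give
$$\gamma_{F_n(m^u)}\le u\,\gamma_{F_n(m)}+O(\ell).$$
The left side is $\asymp\ell^{n-1}$ and $n-1\ge2$. The lower bound follows. ∎

## 6. Proof of Theorem C

We need to know that a base of small growth cannot cancel much of the homology of a fibre. Some care is needed because the fundamental group of the base may be infinite.

**Lemma 6.1.** *Let $F\to E\to B$ be a fibration of connected nilpotent spaces of finite type. Suppose that $\pi_1B$ acts on $H_*(F)$ through a finite group. If $k\ge1$ and both $\gamma_{\tilde B}$ and $\gamma_{\Omega\tilde B}$ are $O(\ell^k)$, then*
$$\gamma_E=\gamma_F+O(\ell^k).$$

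*Proof.* The upper bound for $\gamma_E$ follows from (F5) and (5.1).

For a subgroup $\Lambda\subset\pi_1B$, let $B_\Lambda$ be the corresponding cover, and let $E_\Lambda$ be the pullback of $E$ to it. By (5.1), $\gamma_{B_\Lambda}=O(\ell^k)$. The fibration $\Omega\tilde B\to F\to E_{\{1\}}$ gives
$$\gamma_F\le\gamma_{E_{\{1\}}}+O(\ell^k).$$

Choose a finite subnormal series of $\pi_1B$ that passes through the kernel of the action on $H_*(F)$, and whose quotients are infinite cyclic or of prime order. It suffices to show that
$$\gamma_{E_\Lambda}\le\gamma_{E_{\Lambda'}}+O(\ell^k)$$
for consecutive terms $\Lambda\lhd\Lambda'$. Let $\tau$ generate $\Lambda'/\Lambda$. By (F5), it acts unipotently on each $H_i(E_\Lambda)$ and each $H_i(B_\Lambda)$.

If $\tau$ has prime order different from $p$, it therefore acts trivially. By transfer, $H_*(E_\Lambda)\cong H_*(E_{\Lambda'})$.

If $\tau$ has order $p$, then $H_*(E_\Lambda)=H_*(E_{\Lambda'};\mathbb F_p[\mathbb Z/p])$. The coefficient module has $p$ trivial composition factors, so $\dim H_i(E_\Lambda)\le p\dim H_i(E_{\Lambda'})$.

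If $\tau$ has infinite order, then $\Lambda'$ lies in the kernel of the action on $H_*(F)$, since that kernel has finite index. Thus $\tau$ acts as $\tau\otimes1$ on the Serre $E^2$-term $H_*(B_\Lambda)\otimes H_*(F)$. The operator $(\tau-1)^{\dim H_j(B_\Lambda)}$ kills column $j$. Hence $(\tau-1)^t$ kills $H_{\le N}(E_\Lambda)$, where $t=\dim H_{\le N}(B_\Lambda)$.

By the Wang sequence, the cokernel of $\tau-1$ on $H_i(E_\Lambda)$ embeds in $H_i(E_{\Lambda'})$. So
$$\dim H_{\le N}(E_\Lambda)\le t\,\dim H_{\le N}(E_{\Lambda'}).$$
Since $\log t=O(\ell^k)$, this proves the lemma. ∎

*Proof of Theorem C.* By Lemma 2.1 and (F3), we may assume that $X$ has dimension $n$. Up to homotopy equivalence, we may take it to be an $n$-dimensional finite simplicial complex.

Let $K$ be its $(n-2)$-skeleton, and let $K'$ be a closed regular neighbourhood of $K$. The open set $U=X\setminus K$ deformation retracts onto the finite graph spanned by the barycentres of the simplices of dimensions $n-1$ and $n$. Since $G$ is connected, $P$ is trivial over $U$. Fix a trivialization.

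Let $\mathcal N\lhd\mathcal G(P)$ consist of the gauge transformations that are the identity over $K'$. The trivialization identifies $\mathcal N$ with the topological group $\mathrm{Map}_*(X/K',G)$. Restriction to $K'$ is a fibration from $\mathcal G(P)$ onto an open subgroup $\mathcal Q\subset\mathcal G(P|_{K'})$. We obtain a fibration
$$B\mathcal N\to B\mathcal G(P)\to B\mathcal Q,\qquad B\mathcal N\simeq\mathrm{Map}_*(X/K,BG)_0.\tag{6.1}$$
We check the hypotheses of Lemma 6.1 with $k=n-2$.

*The base.* The space $B\mathcal Q$ is a cover of $B\mathcal G(P|_K)$. Attaching the cells of $K$ one at a time builds $B\mathcal G(P|_K)$ from $BG$ by fibrations whose fibres are unions of components of $\Omega^{j-1}G$, with $1\le j\le n-2$. Its loop space is built in the same way from $G$ and the spaces $\Omega^jG$.

We have $\gamma_{BG}=O(\ell)$, for example from a fibration $U(m)/G\to BG\to BU(m)$. By Theorem 5.5(1), (5.1) and (5.2), the universal cover of $B\mathcal Q$ and the loop space of that cover both have $\gamma=O(\ell^{n-2})$.

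*The action.* The action of $\pi_1B\mathcal Q=\pi_0\mathcal Q$ on $H_*(B\mathcal N)$ is induced by conjugation by elements $g\in\mathcal G(P)$. Over $U$, such an element is a map $U\to G$. Its effect on $H_*(B\mathcal N)$ depends only on the homotopy class of the resulting map from $U$ to the adjoint group $G_{\rm ad}$. The group
$$[U,G_{\rm ad}]=H^1(U;\pi_1G_{\rm ad})$$
is finite, so the action factors through a finite group.

Lemma 6.1 applied to (6.1) now gives
$$\gamma_{B\mathcal G(P)}=\gamma_{B\mathcal N}+O(\ell^{n-2}).$$

*The fibre.* Apart from its base point, $X/K$ has cells only in dimensions $n-1\ge2$ and $n$. By the Smith normal form, it is homotopy equivalent to a finite wedge of copies of $S^{n-1}$, copies of $S^n$, and Moore spaces $M^n(m)$. Since $H_n(X/K)\cong H_n(X)\ne0$, at least one summand is $S^n$ or is $M^n(m)$ with $p\mid m$.

Thus $B\mathcal N$ is a finite product of spaces $\Omega_0^{n-2}G$, $\Omega_0^{n-1}G$ and $F_n(m)$. By Theorem 5.5, every factor has $\gamma=O(\ell^{n-1})$, and at least one has $\gamma\asymp\ell^{n-1}$. Hence $\gamma_{B\mathcal G(P)}\asymp\ell^{n-1}$.

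Finally, let $t(N)$ count the cyclic $p$-primary summands of $H_{\le N}(B\mathcal G(P);\mathbb Z)$. By universal coefficients,
$$\dim H_{\le N}(B\mathcal G(P);\mathbb F_p)=\dim H_{\le N}(B\mathcal G(P);\mathbb Q)+t(N)+t(N-1).$$
The rational term grows polynomially by (F4). So $\log t(N)\asymp\ell^{n-1}$. ∎

## 7. Proof of Theorem A

If $H_i(X;\mathbb F_p)\ne0$ for some $i\ge3$, then condition 1 fails, and Theorem C gives $p$-torsion.

Otherwise, Lemma 2.1 and (F3) allow us to assume that $X$ has dimension at most $2$ and a single vertex. This reduction does not change the $p$-primary parts of the groups $D_i$. By the table, these parts determine whether $p\in S(P)$.

Write $B=B\mathcal G(P)$, $\pi=\pi_1G$ and $b_j=b_j(X)$. We use the fibration
$$B\tilde G\to BG\to K(\pi,2),\tag{7.1}$$
whose fibre is 3-connected. If $\pi$ has no $p$-torsion, then $H^5(K(\pi,2);\mathbb Z_{(p)})=0$, so
$$H^4(BG;\mathbb Z_{(p)})\to H^4(B\tilde G;\mathbb Z_{(p)})=\mathbb Z_{(p)}^s\quad\text{is onto.}\tag{7.2}$$
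The following five cases are exhaustive.

**Case 1: $H_1(X;\mathbb F_p)=0$.** Here condition 1 holds and $b_1=0$. The group $H_2(X;\mathbb Z)$ is a direct summand of the cellular 2-chains. So there is a map
$$q:X\to X/X^{(1)}\to\bigvee^{b_2}S^2$$
inducing an isomorphism on $H_2(-;\mathbb Z)$. It is a mod $p$ homology equivalence.

Choose a bundle $P'$ on the wedge that induces the same homomorphism $H_2\to\pi$ as $P$. We have
$$[X,BG_{(p)}]=H^2(X;\pi_{(p)})=\operatorname{Hom}(H_2(X;\mathbb Z),\pi_{(p)}),$$
so $P$ and $q^*P'$ define the same class in $[X,BG_{(p)}]$. By (F3), $B$ is $p$-locally equivalent to $B\mathcal G(P')$.

Proposition 4.1 shows that $B$ has $p$-torsion exactly when $p\in S(P)$. Every prime in $S(P)$ is a torsion prime of $G$, so this is the assertion of the theorem.

**Case 2: $H_1(X;\mathbb F_p)\ne0$ and $\pi$ has $p$-torsion.** Since $\dim X\le2$, the fibration (7.1) gives
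$$\pi_1B\cong H^1(X;\pi)=\operatorname{Hom}(H_1(X;\mathbb Z),\pi).$$
This abelian group has $p$-torsion, so $B$ does. This agrees with the theorem: either $H_1(X;\mathbb Z)$ has $p$-torsion and condition 1 fails, or $b_1>0$ and condition 2 fails.

**Case 3: $H_1(X;\mathbb Z)$ has $p$-torsion and $\pi$ does not.** Condition 1 fails, and we must find $p$-torsion in $B$. By (7.2) there is a map
$$BG_{(p)}\to J=K(\pi_{(p)},2)\times K(\mathbb Z_{(p)}^s,4)$$
with 4-connected fibre. The induced map from $B_{(p)}$ to a component of $\mathrm{Map}(X,J)$ has 2-connected fibre. It is therefore an isomorphism on integral $H_2$.

That component is a product of Eilenberg–Mac Lane spaces, one of which is $K(H^2(X;\mathbb Z_{(p)})^s,2)$. The group $H^2(X;\mathbb Z_{(p)})$ has $p$-torsion, and $s\ge1$. So $H_2(B;\mathbb Z)$ has $p$-torsion.

**Case 4: $b_1>0$, and $G$ has $p$-torsion but $\pi$ does not.** Condition 2 fails, and we must find $p$-torsion in $B$. By (F1), some $G_i$ has $p$-torsion. By (7.2), there is a class $c\in H^4(BG)$ restricting to a generator of $H^4(BG_i)$.

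Choose a based loop $\sigma:S^1\to X^{(1)}$ and a based map $\rho:X\to S^1$ such that $\rho\sigma$ has degree $1$. Pinch off a sphere from each 2-cell of $X$, and then apply $\rho$. This gives
$$\theta:X\to X\vee\bigvee S^2\to S^1\vee\bigvee S^2.$$
The bundle $P$ is pulled back from a bundle on $X/X^{(1)}=\bigvee S^2$. Use the classifying map of that bundle on the 2-spheres, and the canonical family $G_i\to\Omega BG$ on the circle. Composing with $\theta$ gives a map $j:G_i\to B$.

Let $\mathrm{ev}:B\times X\to BG$ be evaluation, and consider the slant product
$$y=\mathrm{ev}^*(c)/\sigma_*[S^1]\in H^3(B).$$
By construction, $j^*y$ is, up to sign, the cohomology suspension of $c|_{BG_i}$. So it generates $H^3(G_i)$. By (F1), $\beta\mathcal P^1y\ne0$. A nonzero Bockstein implies that $B$ has $p$-torsion.

**Case 5: neither $H_1(X;\mathbb Z)$ nor $G$ has $p$-torsion.** Both conditions hold, and we must show that $B$ has no $p$-torsion. We adapt the argument of Atiyah and Bott [AB, §2].

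Choose a wedge $Y\subset X^{(1)}$ of $b_1$ circles such that $H_1(Y;\mathbb Z_{(p)})\to H_1(X;\mathbb Z_{(p)})$ is an isomorphism. As in Case 1, $X/Y$ maps to a wedge of $b_2$ two-spheres by a mod $p$ homology equivalence. So the fibre of
$$\mathrm{Map}(X,BG_{(p)})\to\mathrm{Map}(Y,BG_{(p)})$$
is $(\Omega^2BG_{(p)})^{b_2}$. The map $H^2(X/Y;\pi_{(p)})\to H^2(X;\pi_{(p)})$ is bijective, so exactly one component of this fibre lies in $B_{(p)}$. Also, $\mathrm{Map}(Y,BG)$ fibres over $BG$ with fibre $G^{b_1}$. By (F5),
$$\Pi(B)\le\Pi(BG)\,\Pi(G)^{b_1}\,\Pi(\Omega_0G)^{b_2}.$$

By (F1) and (F2), none of the three spaces on the right has $p$-torsion. The right side can therefore be computed rationally, and by (F4) it is the rational Poincaré series of $B$. So the mod $p$ Betti numbers of $B$ do not exceed its rational Betti numbers, and $B$ has no $p$-torsion. ∎
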